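# Imprints of Partially Massless Backgrounds on Primordial Perturbations to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partially massless fields of vanishing conformal weight freeze outside the Hubble radius. They have been proposed as a source of statistical anisotropy, with angular templates that contain undetermined coefficients. We determine their effect from the gauge Ward identities, for any spin and any constant background. With finitely many frozen fields, every scalar has a unique gauge-invariant completion, and none of its tree-level correlators depends on the background at any order. The known templates describe a gauge-dependent variable; we extend them to any number of points and fix their coefficients. For an arbitrary spectrum, the first-order anisotropy of the power spectrum is a single multipole, whose amplitude we obtain in closed form from the higher-spin charge of the scalar.

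## 1 Introduction

Inflation stretches quantum fluctuations to cosmological scales, and in doing so it keeps a record of the particles with masses up to about the Hubble rate $H$ [1,2]. The de Sitter isometries help to read this record, because SO(1,4) acts on the late-time fields as the conformal group of $\mathbb R^3$ [3]. A field of mass $m$ and spin $s$ becomes a primary of weight

$$\Delta=\frac32-\sqrt{\Big(s-\frac12\Big)^2-\frac{m^2}{H^2}} .\tag{1.1}$$

The Higuchi bound [4] forces $\Delta>1$, so spinning fields normally decay outside the Hubble radius.

One way around the bound is to couple the field to the inflaton foliation [5,6]. Another is to make it partially massless [7,8]. For $s\ge3$ and $m^2=H^2[s(s-1)-2]$ one has $\Delta=0$, and we call such a field *frozen*. Its boundary value is a symmetric traceless tensor with the gauge symmetry

$$\delta A_{i_1\cdots i_s}=(\mathcal G\xi)_{i_1\cdots i_s}\equiv\partial_{\langle i_1}\cdots\partial_{i_{s-1}}\xi_{i_s\rangle},\tag{1.2}$$

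where the brackets denote the symmetric traceless part. This symmetry removes the helicities $0,\pm1$.

The infrared modes of a frozen field add up to a constant background $\bar A$, as they do for a vector [9]. Franciolini, Kehagias and Riotto [10] assumed that this background mixes a scalar $\phi$ with $A$. For a background with an axis $\hat n$ they obtained

$$\big\langle\phi_{\vec k}\phi_{-\vec k}\big\rangle'=\frac{c_\phi}{k^3}\Big[1+\sum_{m=0}^{s-2}p_{m+1}\sin^{2(s-m)}\theta\Big],\qquad \cos\theta=\hat k\cdot\hat n,\tag{1.3}$$

together with templates for the three- and four-point correlators. The bispectrum was refined and used for forecasts in Refs. [11,12]. These works leave the relative coefficients free. Ref. [10] also leaves open the construction of gauge-invariant quantities, and Ref. [13] asks whether the freezing has any physical significance. The question matters because the background is itself of the form (1.2), with $\xi_i=\bar A_{ii_2\cdots i_s}x^{i_2}\cdots x^{i_s}/(s-1)!$.

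As in Ref. [10], gravity is decoupled and $\phi$ is a spectator. Our set-up is the following.

1. The late-time fields $\Phi=(\phi,A,\dots)$ have the distribution $|\Psi|^2=e^{-W}$, which we treat at tree level. The functional $W=W_2+W_3+\cdots$ is invariant under translations and rotations. Its quadratic part $W_2=\frac12\int_k\Phi_{-\vec k}K(\vec k)\Phi_{\vec k}$ is that of the free fields.

2. $W$ is invariant under gauge transformations $\delta_\xi=\delta^{(0)}_\xi+\delta^{(1)}_\xi+\cdots$. Here $\delta^{(0)}A=\mathcal G\xi$, $\delta^{(0)}\phi=0$, and $\delta^{(n)}$ is local, rotation covariant and of order $n$ in the fields. In dS/CFT$_3$ language, the current dual to $A$ is partially conserved up to contact terms. Since $\xi$ has weight $1-s$, dilations require exactly $s-1$ derivatives in every term that involves only fields of weight zero. The coefficients may depend logarithmically on the final time. The linear charges defined in section 3.2 are SO(1,4) covariant.

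3. Constant backgrounds are well defined. The kernels of $W$ are continuous at generic momenta, stay continuous when some of the momenta go to zero, and vanish when all of them do. This is the behaviour expected of dual operators of dimension three, whose correlators fall off as $x^{-6}$.

The goal of this paper is to find the dependence of the scalar correlators on an arbitrary constant $\bar A$ under these assumptions. There are three results.

- For any field content, the mixing assumed in Ref. [10] can be removed by a local field redefinition. The first-order anisotropy is the single multipole (2.10).
- For finitely many massless scalars and frozen fields of any spins, the scalars can be made exactly gauge invariant. All their correlators are then isotropic, to all orders in $\bar A$.
- The templates of Refs. [10,11] are correlators of a gauge-dependent variable. In the gauge used there, conformal symmetry fixes their shape completely.

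The closest earlier work concerns the consistency of the couplings. Cubic vertices were constructed in Refs. [13,14]. Sleight and Taronna [15] excluded local couplings to two scalars for one value of the depth, which includes the frozen field only for $s=4$. Baumann et al. [16] excluded gravitational couplings for spin 2 and 3 at $\Delta=1$, and the weakly broken case was studied in Ref. [17]. To our knowledge, neither the all-orders result nor the amplitude (2.10) has been obtained before.

We borrow several ideas. Soft limits are derived from Ward identities and regularity as in Refs. [18,19]. Gauge transformations are analysed order by order as in Ref. [20]. Our argument on higher-spin charges follows the strategy of Refs. [21,22].

The paper is organised as follows. Section 2 treats the two-point correlator at first order and the mixing. Section 3 contains the all-orders result, and section 4 the templates. We conclude in section 5.

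## 2 The statistically anisotropic two-point correlator from partially massless fields

In this section the field content is arbitrary and special conformal transformations are not used. We take $\xi=\vec\epsilon\,e^{i\vec q\cdot\vec x}$ and strip a common factor $i^{s-1}$ from all variations. Thus $\mathcal G(\vec q)\epsilon=q_{\langle i_1}\cdots q_{i_{s-1}}\epsilon_{i_s\rangle}$. We also write $\bar A\cdot\hat k^s=\bar A_{i_1\cdots i_s}\hat k^{i_1}\cdots\hat k^{i_s}$.

To allow for a tilt we set $K_\phi=k^{2\nu}/c_\phi$, with $\nu>0$ not an integer. A massless scalar has $\nu=3/2$.

### 2.1 The spin-2 case

The known case $s=2$ is the graviton, with $A=\gamma/2$ and $\delta\phi=\xi\cdot\partial\phi$. A constant background replaces $k^2$ by $k^2-2\bar A_{ij}k^ik^j$, so that [18]

$$\big\langle\phi_{\vec k}\phi_{-\vec k}\big\rangle'=\frac{c_\phi}{k^{2\nu}}\Big(1+2\nu\,\bar A\cdot\hat k^2+\cdots\Big).\tag{2.1}$$

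The anisotropy is linear in the background. It is not caused by a mixing, and its size is set by the way $\phi$ transforms.

### 2.2 The higher-spin case

Let $W_3\supset\frac12\int A_{\vec q}\cdot V(\vec q,\vec k,\vec k')\,\phi_{\vec k}\phi_{\vec k'}$, with $\vec q+\vec k+\vec k'=0$. Rotation invariance gives $V(0,\vec k,-\vec k)=-gK_\phi(k)\,\hat k^{\langle s\rangle}$, and Bose symmetry gives $g=0$ for odd $s$. Mixing with other fields enters the power spectrum only at second order. Therefore

$$\big\langle\phi_{\vec k}\phi_{-\vec k}\big\rangle'=\frac{c_\phi}{k^{2\nu}}\Big(1+g\,\bar A\cdot\hat k^s+O(\bar A^2)\Big),\tag{2.2}$$

and it remains to find $g$.

Write $\delta^{(1)}\phi_{\vec k+\vec q}\supset F(\vec q,\vec k)\phi_{\vec k}$, where $F$ is linear in $\vec\epsilon$ and of degree $s-1$ in the momenta. Set $y=k^2$ and $y'=k'^2$. The $\phi\phi$ part of $\delta^{(1)}W_2+\delta^{(0)}W_3=0$ reads

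$$y'^{\nu}F(\vec q,\vec k)+y^{\nu}F(\vec q,\vec k')=g\,y^\nu\,\mathcal G(\vec q)\epsilon\cdot\hat k^{\langle s\rangle}+o(q^{s-1}).\tag{2.3}$$

With $\vec\ell=(\vec k-\vec k')/2$, the most general $F$ is

$$F=\sum_{l}(q^2)^l\Big[\vec\epsilon\cdot\vec\ell\;\alpha_l+\vec\epsilon\cdot\vec q\;\beta_l+\vec\epsilon\cdot(\vec q\times\vec\ell)\;\omega_l\Big],\tag{2.4}$$

where $\alpha_l,\beta_l,\omega_l$ are homogeneous polynomials in $y,y'$. For even $s=2r+2$ only $\alpha_l$ and $\beta_l$ occur, with degree $n=r-l$. For odd $s$ only $\omega_l$ occurs, with degree $n=(s-3)/2-l$.

Each polynomial $\pi=\sum_{m=0}^n\pi_m y^{n-m}y'^m$ enters Eq. (2.3) through

$$y'^\nu\pi(y,y')\pm y^\nu\pi(y',y)=(yy')^{\frac{\nu+n}2}\sum_{m=0}^n\pi_m\big(e^{\rho_mu}\pm e^{-\rho_mu}\big),\tag{2.5}$$

where $u=\ln(y'/y)\simeq2\vec\ell\cdot\vec q/y$ and $\rho_m=m+(\nu-n)/2$. The upper sign applies to $\beta_l$ and the lower sign to $\alpha_l$ and $\omega_l$.

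The three structures in Eq. (2.4), multiplied by powers of $q^2$ and $\vec\ell\cdot\vec q$, are linearly independent. We can therefore match them separately. In each case the orders up to $q^{s-1}$ fix exactly $n+1$ Taylor coefficients in $u$. These are $\sum_m\pi_m\rho_m^{2i}$ for the upper sign and $\sum_m\pi_m\rho_m^{2i+1}$ for the lower sign, with $i=0,\dots,n$.

Since $\nu$ is not an integer, the $\rho_m^2$ are distinct and nonzero, and these Vandermonde systems are invertible. Hence $F$ is uniquely determined by $g$. In particular $F=0$ if $g=0$, which is always so for odd $s$.

For even $s$ we define the charge $e$ of the scalar by its response to a constant parameter,

$$\delta\phi=e\,\xi\cdot\partial\,(\partial^2)^r\phi .\tag{2.6}$$

Then $e=\sum_m\pi_m$ for $\pi=\alpha_0$. The part of the right-hand side of Eq. (2.3) that is free of $q^2$ and $\vec\epsilon\cdot\vec q$ is $g\,\vec\epsilon\cdot\vec\ell\,y^{\nu+r}(u/2)^{2r+1}$. So we need

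$$2\sum_m\pi_m\rho_m^{2i+1}=C\,\delta_{ir}\quad(i=0,\dots,r),\qquad C=\frac{(2r+1)!}{2^{2r+1}}\,g .\tag{2.7}$$

This is the Padé approximation problem for $(y'/y)^\nu$. By Lagrange interpolation in $\rho_m^2$, its solution is

$$\pi_m=\frac{C}{2\rho_m\prod_{l\ne m}(\rho_m^2-\rho_l^2)}=\frac{(-1)^{r-m}\,C}{m!\,(r-m)!}\,f(\nu+m),\qquad f(\nu)=\prod_{l=0}^r\frac1{\nu-l}.$$

The sum over $m$ is $C/r!$ times the $r$-th forward difference of $f$. Each difference adds one factor to the denominator, and the successive numerators are $-(r+1),\dots,-2r$. This gives

$$e=(-1)^r\,C\,\frac{(2r)!}{(r!)^2}\prod_{j=-r}^{r}\frac1{\nu+j},\tag{2.8}$$

and therefore

$$g=\frac{2\nu\,e}{(s-1)!!\,(s-3)!!}\prod_{j=1}^{s/2-1}\big(j^2-\nu^2\big).\tag{2.9}$$

For $s=2$ and $e=1$ this reproduces Eq. (2.1). For a massless scalar we finally obtain

$$\boxed{\;\big\langle\phi_{\vec k}\phi_{-\vec k}\big\rangle'=\frac{c_\phi}{k^3}\Big[1-\frac{s+1}{2^{s-2}(s-3)}\,e\,\bar A\cdot\hat k^s+O(\bar A^2)\Big]\qquad(s\text{ even}).\;}\tag{2.10}$$

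The correction is a pure multipole $L=s$, and it is present if and only if the scalar is charged. For an axial background it is proportional to $P_s(\cos\theta)$. Eq. (1.3), by contrast, is quadratic in $\bar A$ and extends up to $L=2s$.

### 2.3 The mixing between the scalar and the higher-spin field

Now take $\nu=3/2$. Let $V^{\phi A}(\vec q,\vec k)$ be the kernel of $A_{\vec q}A_{\vec k}\phi_{\vec k'}$ in $W_3$. The mixing in the background is $\bar A\cdot V^{\phi A}(0,\vec k)$.

The terms of $\delta^{(1)}$ that exchange $\phi$ and $A$ must combine $\vec\epsilon$ and $s-1$ momenta into spin $s$. The only such tensors are the symmetric traceless products $T_j$ of $\vec\epsilon$, $j$ factors of $\vec q$ and $s-1-j$ factors of $\vec k$. Thus

$$\delta\phi_{-\vec k'}\supset\sum_j a_jT_j\cdot A_{\vec k},\qquad \delta A_{-\vec k}\supset\sum_jb_jT_j\,\phi_{\vec k'},$$

and the $\phi A$ part of the Ward identity is

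$$K_\phi(k')\sum_ja_jT_j+K_A(\vec k)\sum_jb_jT_j=-\mathcal G(\vec q)\epsilon\cdot V^{\phi A}=O(q^{s-1}).\tag{2.11}$$

Contract this with a gauge mode $\mathcal G(\vec k)\eta$, which $K_A$ annihilates. The product $T_j\cdot\mathcal G(\vec k)\eta$ is nonzero when all the vectors are parallel. Matching powers of $q$ then gives $a_j=0$ for $j\le s-2$.

It follows that $b_jK_AT_j=0$ for $j\le s-2$. For $j\ge1$ the tensor $T_j$ has components of helicity $\pm2$, so $b_j=0$ for $1\le j\le s-2$. We are left with

$$\delta\phi\supset\kappa\,A\cdot\mathcal G\xi,\qquad\delta A\supset b\,\phi\,\mathcal G\xi+b'\,\mathcal G(\phi\,\xi).\tag{2.12}$$

The last term does not contribute to Eq. (2.11). The other two disappear in the variables

$$\hat\phi=\phi-\frac\kappa2A\cdot A,\qquad\hat A=A-b\,\phi A .\tag{2.13}$$

In these variables $\mathcal G(\vec q)\epsilon\cdot V^{\phi A}=0$. The tensors $\mathcal G(\hat q)\epsilon$ span the spin-$s$ representation as $\hat q$ and $\vec\epsilon$ vary. Letting $q\to0$ along all directions therefore gives

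$$V^{\phi A}(0,\vec k)=0 .\tag{2.14}$$

The mixing is thus entirely due to the choice of variables. This does not yet exclude an anisotropy of order $\bar A^2$, to which $W_4$ also contributes. We turn to the higher orders next.

## 3 The correlators to all orders in the background

In this section $\Phi$ consists of finitely many massless scalars $\phi^a$ and finitely many frozen fields, whose spins $s\ge3$ may differ.

We first need the free kernel. The helicity components $v_\lambda$ of the two-point function of a spinning primary of dimension $h$ obey $(2-h+\lambda)v_{\lambda+1}=(h-1+\lambda)v_\lambda$ for $\lambda\ge0$ [2]. The operator dual to $A$ has $h=3$. Up to positive constants,

$$K_\phi=k^3,\qquad K_A=k^3\sum_{\lambda=-s}^{s}|\lambda|(\lambda^2-1)\,\Pi_\lambda(\hat k),\tag{3.1}$$

where $\Pi_\lambda$ projects on helicity $\lambda$. So $K$ is non-negative and its null vectors are exactly the gauge modes. Also, $\Pi_\lambda+\Pi_{-\lambda}$ is a polynomial in $(\hat k\cdot\vec S)^2$, with $\vec S$ the spin matrices. Hence $K(\vec k)$ equals $|\vec k|$ times a rational function of $\vec k$.

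> We use two algebraic facts.
>
> **(A)** *Suppose that $\sum_{a=0}^nK(\vec k_a)F_a=0$, where the $F_a$ are polynomial in the momenta and $K(\vec k_a)$ acts on the indices of leg $a$. Suppose also that the $\vec k_a$ are independent, or that $n\ge2$ and they obey only $\sum_a\vec k_a=0$. Then each term vanishes separately.*
>
> In both cases the $\vec k_a^{\,2}$ are distinct irreducible polynomials. Analytic continuation around the zero set of one of them changes the sign of that $|\vec k_a|$ only, and so isolates the corresponding term.
>
> **(B)** *Suppose that $F$ is polynomial in a set of independent momenta that includes $\vec p$, and that $K(\vec p)F=0$. Then the scalar components of $F$ vanish, and the others equal $\mathcal G(\vec p)\chi$ for a unique polynomial $\chi$.*
>
> For each real $\vec p\ne0$ we have $F=\mathcal G(\vec p)\chi$, where $\chi$ is unique and rational in the momenta. Contract all indices with the null vector $\vec z=(1-w^2,\,i(1+w^2),\,2w)$. This gives $F(w)=(\vec p\cdot\vec z)^{s-1}\,\vec\chi\cdot\vec z$. The coefficients of $\vec p\cdot\vec z$ as a polynomial in $w$ have no common factor. By Gauss's lemma, $\chi$ is polynomial.

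### 3.1 The closure of the gauge transformations

The commutator $[\delta_\xi,\delta_\eta]$ is local and leaves $W$ invariant. Its lowest-order term, say of order $n$ in the fields, therefore leaves $W_2$ invariant. This condition has the form $\sum_{a=0}^nK(\vec k_a)F_a=0$. The $\vec k_a$ are independent, since $\xi$ and $\eta$ can carry any momentum.

By (A) and (B), the term equals $\mathcal G\chi$ with $\chi$ local. We subtract the gauge transformation $\delta_\chi$ and repeat the argument at the next order. In this way we find

$$[\delta_\xi,\delta_\eta]=\delta_{[\xi,\eta]},\tag{3.2}$$

where the bracket $[\xi,\eta]$ is local and may depend on the fields.

### 3.2 The linear charges

We call a parameter *Killing* if $\mathcal G\xi=0$. We need only the polynomial Killing parameters of degree at most $s-1$, and we define their charges by $Q_\xi=\delta_\xi^{(1)}$.

By assumption 3, the Taylor expansion of $\delta^{(1)}W_2=-\delta^{(0)}W_3$ through order $q^{s-1}$ is proportional to $\mathcal G(\vec q)\epsilon$. Hence $Q_\xi W_2=0$. The charges therefore preserve the gauge modes. On the physical modes, that is on $\Phi_{\vec k}$ modulo the null vectors of $K$, they are anti-Hermitian with respect to $K$.

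Covariance means that $[T,Q_\xi]=Q_{T\xi}$ on the physical modes for every conformal generator $T$. The solutions of $\mathcal G\xi=0$ form an irreducible finite-dimensional representation of SO(1,4), with Young diagram $(s-1,1)$ [23]. They are generated from the constant ones by special conformal transformations, each of which raises the degree by one. So all the charges of a given field vanish on physical modes if those of the constant parameters do.

Suppose now that some charge does not vanish, and let $s$ be the largest spin for which this happens. Then there is a constant $\xi$ for which $Q_\xi=\mu(\vec k)$ is a nonzero matrix, homogeneous of degree $s-1$. The parameter $\eta=x^j\xi$ is also Killing, because $s\ge3$. Its charge has the form

$$Q_\eta=i\mu(\vec k)\frac{\partial}{\partial k_j}+\sigma(\vec k)$$

for some matrix $\sigma$.

Insert $\xi$ and $\eta$ in Eq. (3.2). At order zero in the fields, it says that the field-independent part of the bracket is Killing. At order one, it says that the charge of this part equals $[Q_\xi,Q_\eta]$ on physical modes, up to a sign.

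The component of the bracket that belongs to a field of spin $s'$ contains $2s-1-s'$ derivatives. For $s'\le s$ these are at least two derivatives acting on a constant and a linear function, so the component vanishes. For $s'>s$ the charges vanish by our choice of $s$. Therefore

$$0=[Q_\xi,Q_\eta]=-i\mu\,\frac{\partial\mu}{\partial k_j}+[\mu,\sigma].\tag{3.3}$$

Taking the trace over the physical modes gives $\partial_{k_j}\mathrm{tr}\,\mu^2=0$ for every $j$. But $\mathrm{tr}\,\mu^2$ is homogeneous of positive degree, so it vanishes. Since $\mu$ is anti-Hermitian, $\mu=0$, which is a contradiction. We conclude that

$$K\,Q_\xi=0\tag{3.4}$$

for all the charges. In particular $e=0$ in Eq. (2.10).

### 3.3 The nonlinear terms

We now show that, after a local redefinition of the gauge parameters,

$$\delta_\xi\Phi=(\mathcal G\xi)^I\,G_I(\Phi),\qquad G_I=\frac{\partial}{\partial A^I}+O(\Phi).\tag{3.5}$$

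Here $I$ runs over the components of all the frozen fields. The $G_I$ are vector fields on field space and contain no spatial derivatives.

Assume that Eq. (3.5) holds at all orders below $n\ge1$. The invariance of $W$ gives

$$\delta^{(n)}W_2=-\sum_{m<n}\delta^{(m)}W_{n+2-m}=\mathcal G(\vec q)\epsilon\cdot X+o(q^{s-1}),\tag{3.6}$$

with $X$ independent of $\vec q$. In the last step we used that every $\delta^{(m)}$ contains the factor $\mathcal G(\vec q)\epsilon$, and that the kernels are continuous at $q=0$.

Decompose the polynomial that defines $\delta^{(n)}$ as

$$\sum_{j=0}^{s-1}F_j+\big(\mathcal G(\vec q)\epsilon\big)^I\,G_I^{(n)},$$

where $F_j$ has degree $j$ in $\vec q$. The term $F_{s-1}$ contains only the components of spin less than $s$ in the product of $\vec\epsilon$ with $s-1$ factors of $\vec q$. Let $F_j$ be the first nonvanishing term, and let $\vec p$ be the total momentum of the $n$ fields.

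For $n\ge2$, take the order $q^j$ of Eq. (3.6), keeping only spins less than $s$ if $j=s-1$. This gives $\sum_{a=0}^nK(\vec k_a)F_{j,a}=0$ at $\sum_a\vec k_a=0$, where $F_{j,a}$ is $F_j$ with its free index on leg $a$. By (A), $K(\vec p)F_j=0$.

For $n=1$, the same conclusion follows from Eq. (3.4). Indeed, the charges of the homogeneous Killing parameters of degree $j$ are precisely the coefficients of $F_j$.

By (B), $F_j=\mathcal G(\vec p)\chi_j$ with $\chi_j$ local. We replace $\delta_\xi$ by $\delta_\xi-\delta_{\chi_j}$, which is an invertible redefinition of the parameters. This removes $F_j$. Its only other effects are at higher order in $q$ or in the fields, and it preserves Eq. (3.4). For $j=s-1$ the term $F_j$ does not depend on $\vec p$, so it must simply vanish.

After finitely many steps only $G^{(n)}_I$ remains. This proves Eq. (3.5) by induction.

### 3.4 The gauge-invariant scalars and their correlators

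The argument of section 3.1 applies equally to the redefined transformations. Evaluating Eq. (3.2) at a point, we see that $[G_I,G_J]$ lies in the span of the $G_K$. The $G_I$ are independent and transverse to the surface $A=0$. By Frobenius' theorem there are unique power series $\hat\phi^a(\phi,A)$ such that

$$G_I\,\hat\phi^a=0,\qquad\hat\phi^a\big|_{A=0}=\phi^a .\tag{3.7}$$

The $\hat\phi^a$ are exactly gauge invariant, and they extend Eq. (2.13) to all orders. Every gauge-invariant function of the undifferentiated fields is a function of them.

With Eq. (3.5), the Ward identity becomes

$$\int d^3x\,(\mathcal G\xi)^I\,G_I(\Phi)\cdot\frac{\delta W}{\delta\Phi}=0 .$$

Let $q\to0$ as in the derivation of Eq. (2.14). We find that $W$ is invariant under $\delta\Phi=\vartheta^IG_I(\Phi)$ for every constant $\vartheta$. By assumption 3 this remains true when the fields have constant parts, so the transformation can be exponentiated.

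In the variables $(\hat\phi,A)$ the finite transformation leaves $\hat\phi$ fixed and sends $A$ to $A+\vartheta+\cdots$. We can choose $\vartheta$ so that it maps the origin to any given $\bar A$. It follows that

$$W[\hat\phi,\bar A+a']=W[\hat\phi,a],\tag{3.8}$$

where $a'(\hat\phi,a)$ is a pointwise invertible change of variables with $a'(0,0)=0$.

The tree-level generating functional is the stationary value of $W-\int J\hat\phi$. It does not depend on the gauge, because $\hat\phi$ is invariant, and it is not affected by a change of variables. We finally obtain

$$\boxed{\;\big\langle\hat\phi_{\vec k_1}\cdots\hat\phi_{\vec k_N}\big\rangle_{\bar A}=\big\langle\hat\phi_{\vec k_1}\cdots\hat\phi_{\vec k_N}\big\rangle_{\bar A=0}\;}\tag{3.9}$$

for every $N$ and to all orders in $\bar A$. These correlators are statistically isotropic. Any anisotropy in the correlators of $\phi$ comes from the gauge-dependent relation $\phi=\phi(\hat\phi,A)$.

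## 4 The templates and their coefficients

We now recover the templates of Refs. [10,11] from the lowest-order relation

$$\phi=\hat\phi+\frac\kappa2A\cdot A,\qquad A=\bar A+a .\tag{4.1}$$

We take $\hat\phi$ and $a$ to be independent and Gaussian, with

$$\big\langle a_{\vec k}\,a_{-\vec k}\big\rangle'=\frac{M(\hat k)}{k^3},\qquad M=\sum_\lambda w_\lambda\Pi_\lambda,\qquad w_\lambda=w_{-\lambda}.$$

A connected tree diagram built from $a$ is a chain. Its two ends are the vertices $\kappa\bar A\cdot a$, and its inner vertices are $\frac\kappa2a\cdot a$. For any background and any $N\ge2$ the contribution of $a$ is therefore

$$\big\langle\phi_{\vec k_1}\cdots\phi_{\vec k_N}\big\rangle'\supset\frac{\kappa^N}2\sum_{\rm perms}\bar A\cdot\frac{M(\hat p_1)}{p_1^3}\cdots\frac{M(\hat p_{N-1})}{p_{N-1}^3}\cdot\bar A,\qquad\vec p_b=\vec k_1+\cdots+\vec k_b .\tag{4.2}$$

This has the structure known for spin 1 and $N\le4$ [9,24]. The collapsed four-point correlator contains $M(\hat k_1)M(\hat k_{12})M(\hat k_3)$. It thus depends on the directions of the hard momenta as well as on $\hat k_{12}$.

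For a partially massless field, $w_0$ and $w_{\pm1}$ are a gauge choice, and Refs. [10,11] set them to zero. The other weights follow by inverting Eq. (3.1):

$$w_\lambda\propto\frac1{|\lambda|(\lambda^2-1)},\qquad2\le|\lambda|\le s .\tag{4.3}$$

For $N=2$ and an axial background, $\bar A$ has helicity zero along $\hat n$. Its helicity components along $\hat k$ are then $|\bar A|\,d^s_{\lambda0}(\theta)$, with $d^s$ the Wigner matrix. Hence

$$\big\langle\phi_{\vec k}\phi_{-\vec k}\big\rangle'\supset\frac{2\kappa^2|\bar A|^2}{k^3}\sum_{\lambda=2}^sw_\lambda\frac{(s-\lambda)!}{(s+\lambda)!}\big[P_s^\lambda(\cos\theta)\big]^2 .\tag{4.4}$$

This is Eq. (1.3), now with all the ratios of the $p_m$ determined. For $s=3$ the shape is $\sin^4\theta-\frac{23}{24}\sin^6\theta$.

For $N=3$ we average over the orientation of an arbitrary background. By Schur's lemma, $\bar A\otimes\bar A$ is replaced by $|\bar A|^2/(2s+1)$ times the identity. We then need

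$$\mathrm{tr}\big[M(\hat k_1)M(\hat k_2)\big]=\sum_{\lambda,\lambda'}w_\lambda w_{\lambda'}\big(d^s_{\lambda\lambda'}\big)^2 ,$$

evaluated at the angle between the two momenta. Using $d^s_{-\lambda,-\lambda'}=(-1)^{\lambda-\lambda'}d^s_{\lambda\lambda'}$ and the Clebsch–Gordan series, we get

$$\big\langle\phi_{\vec k_1}\phi_{\vec k_2}\phi_{\vec k_3}\big\rangle'_{\rm av}=\frac{\kappa^3|\bar A|^2}{(2s+1)\,k_1^3k_2^3}\sum_{L=0}^{2s}c_LP_L(\hat k_1\cdot\hat k_2)+\text{cyclic},\tag{4.5}$$

$$c_L=(2L+1)\bigg[\sum_\lambda(-1)^\lambda w_\lambda\begin{pmatrix}s&s&L\\\lambda&-\lambda&0\end{pmatrix}\bigg]^2 .\tag{4.6}$$

Every $c_L$ is non-negative, and only even $L$ occur. For $s=3$, Eq. (4.3) gives $w_2=4w_3$ and

$$c_0:c_2:c_4:c_6=3300:275:3750:529 .\tag{4.7}$$

This agrees with the one-parameter family in Eq. (26) of Ref. [11], and it fixes that parameter to $d_{32}=8/3$.

Changing $w_0$ or $w_{\pm1}$ changes these shapes, which displays their gauge dependence. Eqs. (4.2), (4.5) and (4.6) are physical when the frozen variable in Eq. (4.1) has no gauge redundancy, with the appropriate $w_\lambda$. Examples are the electric field of Ref. [9] and the light spinning fields of Ref. [6].

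## 5 Conclusions

We have determined how a constant background of a frozen partially massless field affects scalar correlators. With finitely many frozen fields, the gauge-invariant scalars exist to all orders and do not feel the background. The anisotropic templates proposed for these fields belong to a gauge-dependent variable, and their shape has no free parameter in the gauge in which they were written. If the scalar instead carries a higher-spin charge, the leading anisotropy is the single multipole (2.10).

We close with some comments on the scope of these results.

Eq. (3.9) does not say that partially massless fields decouple. They can interact through gauge-invariant derivatives of $A$ and be exchanged in correlators. Such couplings do not respond to a constant background.

A nonzero charge requires a spectrum outside the class of section 3, for instance an infinite tower of the kind studied in Ref. [25]. For such spectra we have determined only the first order in $\bar A$. A charged scalar is not gauge invariant, so whether Eq. (2.10) is observable depends on the fate of the symmetry after inflation.

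Finally, we have worked at tree level, with gravity decoupled and with the current partially conserved. The conservation law can be broken by products of two dual operators [17]. Among frozen fields such a product has dimension at least six, while the divergence of the current has dimension $s+2$. This breaking is therefore impossible for $s=3$. For $s\ge4$ it is not covered by our assumptions, and it would be interesting to see whether it changes Eq. (3.9).
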